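\documentclass{llncs}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fsimu}{\preccurlyeq}
\newcommand{\lf}{{\leftarrow}}
\newcommand{\rt}{{\rightarrow}}
\newcommand{\tO}{\widetilde{O}}

\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}

\title{On Factor Irreducibility of Almost All Reversible Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
  A cellular automaton simulates another one by factor when, after a change of
  the units of space and time, its whole dynamics projects onto that of the
  other. Exact coarse-graining is the special case where the projection acts
  block by block. Since scales are unbounded, no finite search can show that an
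  automaton has no such reduced description.

  We settle the question for typical one-dimensional reversible automata,
  counted in their partitioned normal form. As the number of states grows,
  almost all of them have no coarse-graining at any scale. More strongly, each
  of their non-constant factor maps, at any scale and of any radius, is
  finite-to-one. They are therefore minimal among non-trivial automata for
  surjective bulking, and do not even simulate the identity by factor. The
  proof gives a finite criterion on the rule which covers all scales at once:
  it compares the rates at which a perturbation survives when it is carried to
  the left and to the right.
\end{abstract}

\section{Introduction and definitions}

Reversible cellular automata are a standard discrete model of microscopic
physics: they are local, homogeneous and lose no information. A basic question
about such a system is whether some part of its information evolves on its
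own. If so, the system has an exact macroscopic description in which the rest
is forgotten.

This question has been studied from two sides. In computer science, it gives a
notion of simulation in which every configuration of the simulator has a
meaning. Delorme, Mazoyer, Ollinger and Theyssier introduced it with block
projections, under the name of surjective bulking \cite{bulking2}. Boyer and
Theyssier extended it to all factor maps and built an automaton which simulates
every automaton with a persistent state \cite{BT10}. For simulation by
sub-automata, the position of a \emph{typical} rule is known in several
families defined by local symmetries: almost every rule is universal
\cite{T05,BT09}. We ask here for the position of a typical reversible rule when
simulation is by factor.

In physics, the same notion is the coarse-graining of Israeli and Goldenfeld
\cite{IG04,IG06}. They coarse-grained $240$ of the $256$ elementary rules,
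asked which automata can be coarse-grained, and argued that almost all can at a
large enough scale. Costa and de Melo considered partitioned automata
\cite{CM}. Song and Grochow pushed the computer search to blocks of size $7$
and asked for methods which exclude coarse-grainings of all sizes \cite{SG}. A
non-surjective automaton always has a degenerate coarse-graining, which records
the blocks that cannot appear after the first step. Reversible automata offer
no such shortcut.

Our main result is that almost every reversible automaton has no reduced
description at all (theorem~\ref{theo:main}). It follows from a deterministic
criterion involving the spectral radii of four finite matrices
(theorem~\ref{theo:crit}). These matrices follow a difference between two
orbits along the edge of the light cone. Looking at that edge is a familiar
idea for quantum automata and circuits \cite{SW,CL}. The new step is to play
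the two directions of propagation against each other. Note that our rule is
drawn once and then used at all places and times, unlike in the random
permutation circuits of \cite{BKKM}, where each gate is drawn afresh.

\paragraph{\textbf{Basic definitions.}}
We work in dimension $1$. The shift $\sigma$ acts on $Q^\ZZ$ by
$\sigma(x)_i=x_{i+1}$. A \emph{cellular automaton} (CA) with finite state set
$Q_F$ is a continuous map $F:Q_F^\ZZ\to Q_F^\ZZ$ commuting with $\sigma$
\cite{hedlund}. It is \emph{reversible} if it is bijective and
\emph{non-trivial} if $|Q_F|\geq2$. It is \emph{persistent} if some state is
never left by a cell which holds it.

\paragraph{\textbf{Rescalings and factors.}}
Following \cite{BT10}, a \emph{factor map} from $F$ to $G$ is a continuous onto
map $\phi:Q_F^\ZZ\to Q_G^\ZZ$ such that, for some positive integers
$N,N',T,T'$,
\begin{equation}\label{eq:factor}
  \phi\circ\sigma^N=\sigma^{N'}\circ\phi
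  \qquad\text{and}\qquad
  \phi\circ F^T=G^{T'}\circ\phi .
\end{equation}
We write $G\fsimu F$ when such a map exists. By compactness, each coordinate of
$\phi(x)$ depends on an interval of cells of $x$ of bounded length, which we
call a \emph{window}. Factor maps can be composed, after passing to common
multiples of the scales. Allowing a translation in the time step adds nothing:
if $\phi\sigma^aF^T=H\phi$, then $\phi F^{NT}=\sigma^{-aN'}H^N\phi$.

A \emph{coarse-graining} of $F$ is a factor map to a non-trivial CA obtained by
applying a non-injective map $Q_F^N\to Q_G^{N'}$ to consecutive blocks.

\paragraph{\textbf{Partitioned automata.}}
Let $L$ and $R$ be disjoint finite alphabets with at least two letters each. A
\emph{gate} is a bijection $\gamma:R\times L\to L\times R$. It defines a
reversible CA $F_\gamma$ with state set $R\times L$:
\[F_\gamma(x)_i=(r'_i,\ell'_{i+1}),\qquad\text{where }
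(\ell'_i,r'_i)=\gamma(x_i).\]
These are the reversible partitioned automata \cite{MH} with two tracks, also
called brickwork circuits. They are a normal form: by Kari's construction
\cite{kari96}, every reversible CA becomes some $F_\gamma$ after composing it
with a translation, grouping cells and renaming states. We use this fact only
to motivate our way of counting reversible rules.

\section{Factor Irreducibility}
\label{sec:irr}

Every CA factors onto the trivial one and onto its own conjugates. We are
interested in automata whose other factors, if any, discard only a bounded
amount of information from an infinite configuration.

\begin{defi}
  A non-trivial CA is \emph{factor-irreducible} if every factor map from it to
  a non-trivial CA is finite-to-one.
\end{defi}

Simple automata do not have this property. For the identity or a shift, one can
keep one cell out of two. The next proposition, proved in the appendix, lists
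what the property implies.

\begin{prop}\label{prop:conseq}
  Let $F$ be reversible and $G\fsimu F$. Then $G$ is reversible. Suppose
  moreover that $F$ is factor-irreducible and $G$ is non-trivial. Then:
  \begin{enumerate}
  \item $F$ has no coarse-graining, so it is minimal among non-trivial CA for
    the surjective bulking order of \cite{bulking2};
  \item $G$ is factor-irreducible, and $|Q_F|^N=|Q_G|^{N'}$ in
    \eqref{eq:factor};
  \item $G$ is not a product of two non-trivial CA, not a power $\sigma^a$ of
    the shift ($a\in\ZZ$), and not persistent.
  \end{enumerate}
\end{prop}

\begin{theo}\label{theo:main}
  Fix $\theta\geq1$ and let $q\leq|L|,|R|\leq\theta q$. Among all gates
  $\gamma:R\times L\to L\times R$, the proportion for which $F_\gamma$ is
  factor-irreducible is $1-O(q^{-1/25})$.
\end{theo}

The exceptional set is the same for all scales, all radii and all target
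automata. A gate has only $O(q^2)$ entries, so this cannot come from fresh
randomness at each scale. Section~\ref{sec:crit} reduces the problem to a
finite condition on $\gamma$, and section~\ref{sec:random} shows that this
condition is typical.

\section{A Finite Criterion for All Scales}
\label{sec:crit}

We read $\gamma(r,\ell)=(\ell',r')$ as a \emph{relation} $r\ell=\ell'r'$
between words. Throughout, $X$ denotes one of the alphabets $L,R$ and $Y$
denotes the other. A letter $a\in X$ can cross a letter $b\in Y$ in either
direction. This defines maps $f^\lf_b,f^\rt_b:X\to X$ by
\[b\,a=f^\lf_b(a)\,b'\qquad\text{and}\qquad a\,b=b''\,f^\rt_b(a)
\qquad(b',b''\in Y).\]
These maps need not be injective, although $\gamma$ is.

The \emph{pair graph} of a family $(f_b)_{b\in Y}$ of maps of $X$ has as
vertices the ordered pairs of distinct letters of $X$. It has an edge labelled
$b$ from $(a,a')$ to $(f_b(a),f_b(a'))$ whenever these two images differ. Let
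$\lambda_X^\lf$ and $\lambda_X^\rt$ be the spectral radii of the pair graphs of
$f^\lf$ and $f^\rt$. Recall that a graph is \emph{primitive} if some power of
its adjacency matrix is positive.

\begin{defi}
  A gate is \emph{biased} if its four pair graphs are primitive and the two
  numbers $\lambda_L^\rt-\lambda_L^\lf$ and $\lambda_R^\rt-\lambda_R^\lf$ are
  both positive or both negative.
\end{defi}

\begin{theo}\label{theo:crit}
  If $\gamma$ is biased, then $F_\gamma$ is factor-irreducible.
\end{theo}

The plan is to take a difference between two configurations which $\phi$ does
not see, and to steer it to a place where $\phi$ must see it. Steering means
changing the common context of the two configurations. The difficulty is that
the difference may be invisible only in a particular context, whose size is
not bounded in terms of $\gamma$. We show that this cannot happen
(lemma~\ref{lem:context}). A letter of the context which matters can be made to
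cross $n$ other letters, and still matter, in about $(\lambda^\rt)^n$ ways. The
difference has to remain within a window of that letter, and it can do so in
only about $(\lambda^\lf)^n$ ways.

Reading words backwards exchanges the two arrows, so we treat the case where
$\lambda_X^\rt>\lambda_X^\lf$ for both $X$. We fix a factor map $\phi$ from
$F_\gamma$ to a non-trivial CA $G$, with scales as in \eqref{eq:factor}.

\subsubsection{Diagrams and wedges.}
The following description of orbits is that of the paths of a rank~$2$ graph
\cite{KP}. Let $e_L,e_R$ be the standard basis of $\ZZ^2$. A \emph{diagram}
labels each edge $(p,p+e_X)$ of the grid by a letter of $X$, so that the two
monotone paths around each unit square spell the two sides of a relation.

Every labelling of a monotone path extends in exactly one way to the rectangle
spanned by its endpoints. Indeed, the squares on one side of the path are
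filled one by one using $\gamma$, those on the other side using $\gamma^{-1}$,
and no edge is labelled twice.

The \emph{row} of time $t$ is the bi-infinite staircase whose $i$-th cell
starts at $i(e_L+e_R)+te_L$ and consists of an $R$-edge followed by an
$L$-edge. Row $t+1$ is the image of row $t$ under $F_\gamma$. Thus diagrams are
exactly the bi-infinite orbits.

A \emph{left wedge} at $p$ is a valid labelling of the quadrant
$\{p':p'\leq p\}$, and a \emph{right wedge} at $p$ is one of
$\{p':p'\geq p\}$. A wedge can be chosen freely along any infinite monotone
path ending or starting at $p$ with infinitely many steps of each type, and is
determined by this choice. Hence a left wedge $y$ and a right wedge $z$ at $p$
extend to a unique diagram $yz$. For a finite word $w$ over $L\cup R$, we form
the wedges $yw$ and $wz$ by concatenating paths, and they are unchanged when
a relation is applied inside $w$. Every left wedge is uniquely of the form $ya$
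with $a\in X$. For each $j$, every right wedge is uniquely of the form $uz$
with $u\in X^j$, and we call $u$ its \emph{$X^j$-prefix}.

\subsubsection{Twins and forks.}
Two diagrams are \emph{twins} if their rows of time $0$ have the same image
under $\phi$. Since $G$ is reversible (proposition~\ref{prop:conseq}), time $0$
can be replaced by any other multiple of $T$. So this relation is invariant
under the translations by $Te_L$ and $N(e_L+e_R)$, and therefore under
$M\ZZ^2$, where $M=NT$.

A \emph{fork} at $p$ is a pair $s=(z,z')$ of right wedges at $p$. For a left
wedge $y$ at $p$, put $I_s(y)=1$ if $yz$ and $yz'$ are twins, and $I_s(y)=0$
otherwise. For a word $w$, the fork $ws=(wz,wz')$ is located so that the path
$w$ ends at $p$. Then
\[I_{ws}(y)=I_s(yw).\]

\begin{lemm}\label{lem:local}
  There is $W\geq1$ such that $I_{ws}$ is constant for every fork $s$ and every
  word $w$ having $W$ letters in $L$ and $W$ letters in $R$.
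\end{lemm}
\begin{proof}
  Choose $W$ so that $W-T$ exceeds the length of the windows of $\phi$. Let $p$
  be the location of $ws=(wz,wz')$. Choose $0\leq j<T$ such that $p+je_L$ is
  the starting point of a cell of a row whose time is a multiple of $T$. From
  this cell on, the row lies in the right wedge at $p$, so it does not depend
  on $y$. The diagrams $ywz$ and $ywz'$ share the left wedge $yw$. So they
  agree on all earlier cells of the row, and on the $W-T$ cells starting from
  this one. Each window therefore either has the same content in the two
  diagrams, or has contents which do not depend on $y$.\qed
\end{proof}

\begin{lemm}\label{lem:count}
  Let $z,z'$ be right wedges. The number of words $v\in Y^n$ such that $vz$ and
  $vz'$ have different $X^W$-prefixes is at most $(\lambda_X^\lf+o(1))^n$.
\end{lemm}
\begin{proof}
  Start from the $X^W$-prefixes of $z$ and $z'$. Move the letters of $v$ across
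  them from left to right, one at a time, beginning with the last letter of
  $v$. After $n$ steps we get the prefixes of $vz$ and $vz'$. Positions which
  precede the first difference between the two prefixes are transformed in the
  same way in both. So, for a word $v$ that we are counting, the position $j_t$
  of the first difference after $t$ steps exists for $0\leq t\leq n$ and is
  non-decreasing. It is constant on each of at most $W$ intervals.

  Consider an interval $[t_0,t_1]$ on which $j_t=j$. At each of its $t_1-t_0$
  steps, the letter of $Y$ which reaches position $j$ is the same for both
  prefixes. These letters label a path in the pair graph of $f^\lf$. Together
  with the first $j-1$ letters of the prefixes at time $t_1$, they determine
  the corresponding letters of $v$, because the rewriting can be undone. For
  every $\varepsilon>0$, this part of $v$ thus has at most
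  $c_\varepsilon|X|^W(\lambda_X^\lf+\varepsilon)^{t_1-t_0}$ possible values.

  There are at most $(n+1)^W$ choices for the sequence $(j_t)$, and at most
  $|Y|^W$ choices for the letters at the steps where it changes. Multiplying
  these bounds gives the lemma.\qed
\end{proof}

\begin{lemm}\label{lem:context}
  For every fork $s$, the function $I_s$ is constant.
\end{lemm}
\begin{proof}
  Suppose not. Prefix letters to $s$, alternately from $L$ and from $R$, for as
  long as the function can be kept non-constant. By lemma~\ref{lem:local}, this
  stops. We obtain a fork, still called $s$, and an alphabet $X$, such that
  $I_s$ is not constant but $I_{as}$ is constant for every $a\in X$. In other
  words, $I_s(ya)=g(a)$ for a non-constant function $g$ on $X$. Choose
  $a_0,a_1$ with $g(a_0)\neq g(a_1)$.

  For $v=b_1\cdots b_n\in Y^n$, put
  $f_v^\rt=f_{b_n}^\rt\circ\dots\circ f_{b_1}^\rt$. Moving $a$ across $v$ gives
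  $av=v'f_v^\rt(a)$ for some $v'\in Y^n$. Therefore
  \[I_{vs}(ya)=I_s(yav)=g\bigl(f_v^\rt(a)\bigr).\]
  In particular, $I_{vs}$ is not constant when $v$ labels a closed path at
  $(a_0,a_1)$ in the pair graph of $f^\rt$. By primitivity and the
  Perron--Frobenius theorem, there are at least $c(\lambda_X^\rt)^n$ such words
  for large $n$, with $c>0$.

  Write such a word as $v=v_1v_2$ with $|v_1|=W$, and write $s=(z,z')$. If
  $v_2z$ and $v_2z'$ had the same $X^W$-prefix $u$, both wedges of $vs$ would
  begin with $v_1u$, and $I_{vs}$ would be constant by lemma~\ref{lem:local}.
  So these prefixes differ, and lemma~\ref{lem:count} gives
  \[c(\lambda_X^\rt)^n\leq|Y|^W(\lambda_X^\lf+o(1))^{n-W}.\]
  This contradicts $\lambda_X^\rt>\lambda_X^\lf$.\qed
\end{proof}

\subsubsection{Steering a difference.}
A fork $s$ is \emph{hidden} if $I_s$ is identically $1$. By
lemma~\ref{lem:context}, it is enough that $I_s(y)=1$ for one $y$. An
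\emph{$X$-fork} is a fork $(az,a'z')$ where $a\neq a'$ are in $X$. We call
$(a,a')$ its \emph{head}.

\begin{lemm}\label{lem:steer}
  Suppose that there is a hidden $L$-fork or a hidden $R$-fork. Then, for both
  alphabets $X$, there are hidden $X$-forks at every point and with every head.
\end{lemm}
\begin{proof}
  Let $s$ be a hidden $X$-fork at $p$. For $v\in Y^n$, the fork $vs$ is hidden
  and located at $p-ne_Y$. The pair graph of $f^\lf$ is primitive, so for all
  large $n$ we can choose $v$ to make $vs$ an $X$-fork with any prescribed
  head.

  Since $\lambda_X^\lf<\lambda_X^\rt\leq|Y|$, some vertex $(a,a')$ of that
  graph has fewer than $|Y|$ outgoing edges. So there are relations $ba=cd$ and
  $ba'=cd'$ with $b,d,d'\in Y$ and $c\in X$. As $\gamma$ is a bijection,
  $d\neq d'$. Take a hidden fork $(az,a'z')$ at $p-ne_Y$ and prefix $b$ to it.
  The result is the hidden fork $cs'$, where $s'=(dz,d'z')$. Then
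  $I_{s'}(yc)=1$, so $s'$ is a hidden $Y$-fork. It is located at
  $p+e_X-(n+1)e_Y$, and $n$ is any large integer.

  Applying this construction twice gives hidden $X$-forks in every class modulo
  $M\ZZ^2$, hence at every point. Applying it once more does the same for $Y$.
  The first paragraph then provides all heads.\qed
\end{proof}

\subsubsection{Proof of theorem~\ref{theo:crit}.}
Suppose that two distinct configurations agree on a left half-line and have the
same image under $\phi$. Cut their diagrams at the point of row $0$ just before
the first letter where they differ. This gives a hidden $X$-fork for some $X$,
so lemma~\ref{lem:steer} applies.

Since $G$ is non-trivial, some coordinate $h$ of $\phi$ is not constant. It is
a function of finitely many letters of row $0$. Let $(p,p+e_X)$ be the last
edge of that row on which $h$ depends. There are then a left wedge $y$ at $p$
and letters $a\neq a'$ in $X$ such that $h(yaz)\neq h(ya'z')$ for all $z,z'$.
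Hence no $X$-fork at $p$ with head $(a,a')$ is hidden, which contradicts
lemma~\ref{lem:steer}.

So $\phi$ separates distinct configurations which agree on a left half-line.
After grouping cells, it is a right-closing code between full shifts, and such
codes are finite-to-one \cite[Section~8.1]{LM}.\qed

\section{Almost Every Gate is Biased}
\label{sec:random}

We now draw $\gamma$ uniformly at random, with $q\leq|L|,|R|\leq\theta q$.
Implicit constants may depend on $\theta$. We view a family $(f_b)_{b\in Y}$ as
a table with $m=|Y|$ rows and $k=|X|$ columns, holding $f_b(a)$ in row $b$ and
column $a$. The table is \emph{balanced} if each value occurs exactly $m$
times. Each of the four tables of $\gamma$ is uniformly distributed among the
balanced tables of its size. The four tables are not independent, and the proof
relies on this.

The number of \emph{collisions} of a table is
\[C(f)=\#\{(b,a,a'):a\neq a',\ f_b(a)=f_b(a')\}.\]
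The first lemma says that collisions govern the fluctuations of the spectral
radius.

\begin{lemm}\label{lem:radius}
  There is a number $\tau(k,m)$ with the following property. With probability
  $1-O(q^{-1/25})$, the pair graph of a uniform balanced table $f$ is primitive
  and has spectral radius
  \[\tau(k,m)-\frac{C(f)}{k(k-1)}+O(q^{-21/20}).\]
\end{lemm}

Consider the $|L||R|$ relations $r\ell=\ell'r'$ of the gate. Let $C^\lf$ be the
number of ordered pairs of distinct relations with the same first letters
$(r,\ell')$. Let $C^\rt$ be the number of those with the same last letters
$(\ell,r')$.

\begin{lemm}\label{lem:gap}
  With probability $1-O(q^{-1/25})$, we have $|C^\lf-C^\rt|>q^{24/25}$.
\end{lemm}

Both lemmas are proved in the appendix.

\subsubsection{Proof of theorem~\ref{theo:main}.}
The table $f^\lf$ on $L$ has rows indexed by $r$ and entries $\ell'$. The table
$f^\lf$ on $R$ has rows indexed by $\ell'$ and entries $r$. Both have exactly
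$C^\lf$ collisions. In the same way, both tables $f^\rt$ have exactly $C^\rt$
collisions. By lemma~\ref{lem:radius}, with probability $1-O(q^{-1/25})$, the
four pair graphs are primitive and
\[\lambda_X^\rt-\lambda_X^\lf=\frac{C^\lf-C^\rt}{|X|(|X|-1)}+O(q^{-21/20})
\qquad\text{for }X=L,R.\]
On the event of lemma~\ref{lem:gap}, the first term has absolute value at least
$\theta^{-2}q^{-26/25}$, which dominates the error. Both differences then have
the sign of $C^\lf-C^\rt$. So $\gamma$ is biased, and theorem~\ref{theo:crit}
applies.\qed

\section{Perspectives}

For block projections our answer is complete: they are constant or bijective.
For general factor maps we have proved that fibres are finite, and not that
they are single points. The bias controls only one side of a difference, since
on the other side the inequality points the wrong way. We expect that every
non-constant factor map of a typical $F_\gamma$ is a conjugacy.

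The criterion also says nothing about gates with a left-right symmetry which
exchanges $L$ and $R$, since they are never biased. Such rules are common in
physics, and they seem to need an invariant finer than a spectral radius.

Finally, one would like to know the typical situation among all cellular
automata, once the degenerate factors due to non-surjectivity are set aside.
Our proof chooses contexts freely at all times. For a non-surjective rule they
would have to be chosen inside the limit set.

\newpage
\appendix

\section{Proofs from section~\ref{sec:irr}}

\begin{proof}[Proposition~\ref{prop:conseq}]
  Every spatially periodic configuration has a spatially periodic preimage
  under $\phi$. To see this, take any preimage, find two occurrences of the
  same long word at positions compatible with the period, and repeat the
  segment between them. Since $F$ permutes the finitely many configurations of
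  each spatial period, this preimage is periodic under $F$. So every spatially
  periodic configuration is periodic under $G$, and $G$ is injective on these
  configurations. In dimension $1$, this implies that $G$ is reversible
  \cite{kari05}.

  1. A non-injective map applied block by block has an infinite fibre. So every
  non-trivial quotient of a rescaling of $F$ is isomorphic to that rescaling,
  which is the stated minimality.

  2. If $\psi$ is a factor map from $G$ to a non-trivial CA, each fibre of
  $\psi$ is the image under $\phi$ of a fibre of $\psi\circ\phi$, and is
  therefore finite. The equality holds because finite-to-one codes preserve
  entropy \cite[Section~8.1]{LM}.

  3. A product of non-trivial CA projects onto one component with infinite
  fibres. For $\sigma^a$, keeping the even cells is a factor map with infinite
  fibres. Both cases are excluded by 2. Suppose that $G$ has a persistent
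  state, and let $B$ be the set of configurations with that state in cell $0$.
  Then $B\subseteq G^{-1}(B)$. These two clopen sets have the same uniform
  measure since $G$ is surjective \cite{hedlund}, so they are equal. Marking
  the cells in the persistent state is then a factor map onto the identity on
  two states, which we have just excluded.\qed
\end{proof}

\section{Proofs from section~\ref{sec:random}}

We assume that $q$ is large. The notation $\tO$ hides a fixed power of
$\log q$, and $K=\lceil\log^2q\rceil$. We use two facts about a uniform
balanced table $f$.

First, once $j\leq mk/2$ entries have been revealed, another entry takes a
prescribed value with probability at most
\begin{equation}\label{eq:fresh}
  \frac{m}{mk-j}\leq\frac2k .
\end{equation}

Second, choose two cells independently and uniformly, and let $f'$ be the table
with their entries swapped. Then $f'$ is uniform too, and the chosen cells are
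independent of $f'$ as well as of $f$. The random transposition walk on $mk$
points has spectral gap $2/(mk)$ \cite{DS}. So, for every real function $\Phi$
of the table,
\begin{equation}\label{eq:poincare}
  \Var\Phi\leq\frac{mk}{4}\,\EE\bigl[(\Delta\Phi)^2\bigr],
  \qquad\text{where }\Delta\Phi=\Phi(f')-\Phi(f).
\end{equation}

Let $n=k(k-1)$ be the number of vertices of the pair graph, and let $P$ be its
adjacency matrix divided by $m$. It describes a random walk which applies a
uniform $f_b$ to both letters of a pair, and dies when they merge. Let
$\kappa(\alpha)$ be the number of rows which merge the pair $\alpha$, so that
$P\one=\one-\kappa/m$. Let $u$ be the uniform probability on pairs, written as
a row vector, and let $J=\one u$. Note that $u\kappa=C(f)/n$.

\paragraph{\textbf{Tame tables.}}
Call $f$ \emph{tame} if no value occurs more than $K$ times in a row, if
$\kappa\leq K$ everywhere, and if all column sums of $P$ lie in $[1/(4K),K]$.

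\begin{lemm}\label{lem:tame}
  The probability that $f$ is not tame is smaller than every fixed power of
  $1/q$.
\end{lemm}
\begin{proof}
  By \eqref{eq:fresh}, a given value occurs $K$ times or more in a given row
  with probability at most $\binom kK(2/k)^K$. A given pair is merged by $K$
  rows or more with probability at most $\binom mK(2/k)^K$. Both bounds are at
  most $(2\theta)^K/K!$, and a union bound gives the first two conditions.

  Let $N_b(a)$ count the occurrences of $a$ in row $b$. The column sum of $P$
  at $(a,a')$ is $m^{-1}\sum_bN_b(a)N_b(a')$, which is at most $K$ under the
  first condition. For the lower bound, fix the positions of $a$, with at most
  $K$ in each row. They meet at least $m/K$ rows. The number of occurrences of
  $a'$ in these rows is hypergeometric with mean at least $m/(2K)$. By the
  Chernoff bound, it is at least $m/(4K)$ except with probability at most
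  $e^{-m/(16K)}$.\qed
\end{proof}

\paragraph{\textbf{Mixing of the pair walk.}}
Call $f$ \emph{good} if it is tame and $\|P^3-J\|\leq q^{-1/3}$, where
$\|\cdot\|$ is the Hilbert--Schmidt norm.

\begin{lemm}\label{lem:good}
  The table $f$ is good with probability $1-\tO(q^{-1/3})$.
\end{lemm}
\begin{proof}
  We have $\|P^3-J\|^2=\|P^3\|^2-2uP^3\one+1$, and $uP^3\one\geq1-3K/m$ for
  tame tables. By Markov's inequality, it suffices to show that
  $\EE\|P^3\|^2\leq1+O(1/q)$.

  This expectation is the sum, over the starting pairs $\alpha$, of the
  probability that two walks of length $3$ from $\alpha$, using the same random
  table and independent rows, survive and end at the same pair. Draw the six
  rows first. Then reveal entries only when they are used, for one walk and
  then for the other. There are three cases.
  \begin{itemize}
  \item The six rows are distinct. The last step uses two unrevealed entries,
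    so the conditional probability of success is at most
    $(m/(mk-12))^2=k^{-2}+O(q^{-4})$.
  \item No row is drawn exactly once. There are then at most three distinct
    rows, and this case has probability $O(q^{-3})$.
  \item Otherwise, the rows are not all distinct, which has probability
    $O(1/q)$, and some row is drawn exactly once. Reveal last the walk which
    uses it. Call a value \emph{old} if it occurs in $\alpha$ or in an entry
    revealed earlier. At the step using that row, both letters of the pair read
    unrevealed entries. Each of them goes on reading unrevealed entries until
    it receives an old value. Success forces both to receive one, since the
    endpoint of the other walk consists of old values. So two newly revealed
    entries are old, which has conditional probability $O(q^{-2})$ by
    \eqref{eq:fresh}.
  \end{itemize}
  The total is at most $k^{-2}+O(q^{-3})$ for each of the $n<k^2$ starting
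  pairs.\qed
\end{proof}

\begin{lemm}\label{lem:mix}
  There is $\varepsilon=O(q^{-1/3})$ such that, for every good table:
  \begin{enumerate}
  \item each row of $P^{12}$ is within $\varepsilon$ of $u$ in $\ell^1$;
  \item $\|uP^i-u\|_1=O(q^{-1/3})$ for each fixed $i$;
  \item the pair graph is primitive.
  \end{enumerate}
\end{lemm}
\begin{proof}
  A non-negative row vector $\mu$ of mass at most $1$ satisfies
  $\|\mu P^3\|_2\leq n^{-1/2}+q^{-1/3}\|\mu\|_2$. So each row $\mu$ of $P^9$
  has $\|\mu\|_2=O(1/q)$. Its mass is at least $1-9K/m$, and
  $\|\mu(P^3-J)\|_1\leq\sqrt n\,q^{-1/3}\|\mu\|_2$. This proves 1.

  For 2, the vector $uP^i$ is within $\varepsilon$ of
  $uP^{12}P^i=uP^iP^{12}$, which is within $\varepsilon+iK/m$ of $u$.

  For 3, fix a pair $\beta$. Let $g_j$ be the column of $P^{3j}$ at $\beta$ and
  let $\rho_j=\|g_j\|_2/\|g_j\|_1$. The lower bound on column sums gives
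  $\|g_{j+1}\|_1\geq(4K)^{-3}\|g_j\|_1$. Hence
  \[\rho_{j+1}\leq(4K)^3\bigl(n^{-1/2}+q^{-1/3}\rho_j\bigr),\]
  and $\rho_3=\tO(1/q)$. By the Cauchy--Schwarz inequality, $g_3$ has at least
  $\rho_3^{-2}>\varepsilon n$ non-zero entries. Each row of $P^{12}$ has at
  most $\varepsilon n$ zero entries by 1. So $P^{21}$ is positive.\qed
\end{proof}

\paragraph{\textbf{Fluctuations.}}
Put $S_j=uP^j\kappa$. Thus $S_j/m$ is the probability that the walk from a
uniform pair dies at step $j+1$. The next lemma shows that all these numbers
fluctuate together.

\begin{lemm}\label{lem:var}
  We have $\Var S_0=\tO(q^{-2})$ and, for each fixed $j$,
  $\Var(S_j-S_0)=\tO(q^{-13/6})$.
\end{lemm}
\begin{proof}
  Extend $P$ to a stochastic matrix $\bar P$ on $X^2$ by letting merged pairs
  continue their walk. Let $D$ be the indicator function of the diagonal. Then
  $h_l:=\bar P^lD=D+w_l/m$, where $w_l=\kappa+P\kappa+\dots+P^{l-1}\kappa$ off
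  the diagonal and $w_l=0$ on it. In particular
  $m\,u\bar P^jD=S_0+\dots+S_{j-1}$.

  Primes refer to the swapped table $f'$. Say that $(b,\alpha)$ is
  \emph{touched} if one of the two swapped cells has row $b$ and has its column
  in the pair $\alpha$. At most $4k$ couples are touched. Telescoping the
  difference of the $j$-th powers of $\bar P'$ and $\bar P$ gives
  \begin{gather*}
    \Delta(S_0+\dots+S_{j-1})=\sum_{i+l=j-1}E_{i,l},\\
    E_{i,l}=\sum_{(b,\alpha)\text{ touched}}(u{P'}^{i})(\alpha)\,
    \bigl[h_l(f'_b\alpha)-h_l(f_b\alpha)\bigr].
  \end{gather*}
  Diagonal pairs do not contribute because $h_l=1$ on the diagonal. Note that
  $E_{0,0}=\Delta S_0$.

  Suppose that $f$ and $f'$ are tame. Then $u{P'}^{i}\leq K^i/n$ pointwise and
  $0\leq w_l\leq lK$. At most $8K$ touched couples have $f_b\alpha$ or
  $f'_b\alpha$ on the diagonal. Therefore
  \begin{equation}\label{eq:crude}
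    |E_{i,l}|=\tO(q^{-2}).
  \end{equation}
  Non-tame tables are negligible by lemma~\ref{lem:tame}, since all our
  quantities are bounded by a power of $q$. So \eqref{eq:poincare} gives the
  bound on $\Var S_0$.

  Let $\mathcal G$ be the event that $f$ and $f'$ are both good. We claim that
  \begin{equation}\label{eq:fine}
    \EE\bigl[\,|E_{i,l}-E_{0,0}|\,\one_{\mathcal G}\bigr]=\tO(q^{-13/6}).
  \end{equation}

  We first replace $u{P'}^{i}$ by $u$ in $E_{i,l}$. On $\mathcal G$, the error
  is at most
  \[\sum_{(b,\alpha)\text{ touched}}|u{P'}^{i}-u|(\alpha)\,
  \bigl[D(f'_b\alpha)+D(f_b\alpha)+lK/m\bigr].\]
  Condition on a good $f'$ and fix $\alpha$. The expected number of rows $b$
  such that $(b,\alpha)$ is touched is at most $4/k$. If we also require
  $D(f'_b\alpha)=1$, it is at most $4K/(mk)$. If we require $D(f'_b\alpha)=0$
  and $D(f_b\alpha)=1$, it is at most $4/k^2$: one swapped cell must lie in a
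  column of $\alpha$, and the other must then hold a prescribed value. By
  lemma~\ref{lem:mix}, the expected error is
  $\tO(q^{-2})\|u{P'}^{i}-u\|_1=\tO(q^{-7/3})$.

  After this replacement, the difference with $E_{0,0}$ is $\Sigma/(nm)$, where
  \[\Sigma=\sum_{(b,\alpha)\text{ touched}}
  \bigl[w_l(f'_b\alpha)-w_l(f_b\alpha)\bigr].\]
  Now condition on a good $f$. For $c\in X$, let $v_c$ be the function
  $a\mapsto w_l(c,a)+w_l(a,c)$ minus its mean on $X$, and let
  $U(c,b)=k^{-1}\sum_av_c(f_b(a))$. If the swapped cells have rows $b_1,b_2$
  and entries $c_1,c_2$ in $f$, then
  \[\Sigma=k\bigl[U(c_2,b_1)-U(c_1,b_1)+U(c_1,b_2)-U(c_2,b_2)\bigr]+O(K).\]
  This also holds when $b_1=b_2$, since then $\Sigma=0$. For uniform
  $(b,a,a')\in Y\times X^2$, the law of $(f_b(a),f_b(a'))$ is within
  $O(q^{-1/3})$ of the uniform law on $X^2$, by lemma~\ref{lem:mix} with $i=1$.
  As $v_c$ has mean zero and $|v_c|=O(K)$, we get
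  \[\frac1m\sum_bU(c,b)^2=\tO(q^{-1/3})\qquad\text{for every }c.\]
  Each of the four couples formed by one of $c_1,c_2$ and one of $b_1,b_2$ has
  a law of density at most $K$ with respect to the uniform law on $X\times Y$.
  So the conditional expectation of $|\Sigma|$ is $\tO(q^{5/6})$. Dividing by
  $nm$ proves \eqref{eq:fine}.

  Combining \eqref{eq:crude}, \eqref{eq:fine} and lemma~\ref{lem:good},
  \[\EE\bigl[(E_{i,l}-E_{0,0})^2\bigr]
  =\tO(q^{-2}q^{-13/6})+\tO(q^{-4}q^{-1/3})=\tO(q^{-25/6}).\]
  By \eqref{eq:poincare}, the variance of $S_0+\dots+S_{j-1}-jS_0$ is
  $\tO(q^{-13/6})$. Subtracting these expressions for $j+1$ and $j$ gives the
  lemma.\qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:radius}]
  Let $f$ be good. Its pair graph is primitive by lemma~\ref{lem:mix}. Let
  $\lambda$ be its spectral radius and $\nu$ its left Perron eigenvector of
  mass $1$. Summing the coordinates of $m\nu P=\lambda\nu$ gives
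  $\lambda=m-\nu\kappa$.

  For probability vectors $\mu,\mu'$, lemma~\ref{lem:mix} gives
  $\|(\mu-\mu')P^{12}\|_1\leq\varepsilon\|\mu-\mu'\|_1$. So the map
  $\mu\mapsto\mu P^{12}/(\mu P^{12}\one)$ is $4\varepsilon$-Lipschitz, and it
  fixes $\nu$. Applying it seven times to $u$ yields
  \[\nu\kappa=\frac{S_{84}}{Z}+\tO(q^{-7/3}),\qquad
  Z=uP^{84}\one=1-\frac{S_0+\dots+S_{83}}m .\]

  Let $s_j=\EE S_j$, which is at most $K+1$. By lemma~\ref{lem:var} and
  Chebyshev's inequality, with probability $1-\tO(q^{-1/15})$ we have, for all
  $j\leq84$,
  \[|S_0-s_0|\leq q^{-1/2}\qquad\text{and}\qquad
  |S_j-s_j-(S_0-s_0)|\leq q^{-21/20}.\]
  Then $Z=\zeta+O(q^{-3/2})$, where $\zeta=\EE Z=1-\tO(1/q)$, and so
  \[\nu\kappa=s_{84}/\zeta+S_0-s_0+O(q^{-21/20}).\]
  Since $S_0=C(f)/n$, the lemma holds with
  $\tau(k,m)=m+s_0-s_{84}/\zeta$.\qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:gap}]
  Consider the table $f^\rt$ on $L$, which has $C^\rt$ collisions. The relation
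  $r\ell=\ell'r'$ puts the entry $\ell$ in row $r'$ and column $\ell'$.
  Exchanging the left-hand sides of two relations with the same $\ell'$ swaps
  two entries of one column. This operation preserves the uniform distribution
  on gates. It also preserves the multiset of pairs $(r,\ell')$, hence $C^\lf$.

  Group the rows into $\lfloor m/2\rfloor$ fixed disjoint pairs. Within a pair
  of rows, a \emph{link} is a set of two columns holding $\{a,a'\}$ and
  $\{a,a''\}$, where $a,a',a''$ are distinct values which occur nowhere else in
  these two rows. Distinct links have no cell in common. Let $\Gamma$ be the
  total number of links.

  For a given pair of rows and two given columns, the four cells have the
  required form with probability $\Omega(1/q)$. By \eqref{eq:fresh}, the other
  cells of these rows then avoid the three values with probability at least
  $(1-6/k)^{2k}$. Hence $\EE\Gamma\geq cq^2$ for a constant $c>0$. Changing one
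  entry can affect only the links which involve its cell, its old value or its
  new value. So $|\Delta\Gamma|=O(1)$, and $\Var\Gamma=O(q^2)$ by
  \eqref{eq:poincare}. Thus $\Gamma\geq cq^2/2$ with probability
  $1-O(q^{-2})$.

  Now, independently for each pair of rows and each column, perform the
  exchange above with probability $1/2$. The gate remains uniform, and neither
  $C^\lf$ nor the set of links changes. A link contributes $2$ to $C^\rt$ if
  its two copies of $a$ are in the same row, and $0$ otherwise. Condition on
  the initial gate and on all exchanges outside links. Then $C^\rt$ is a
  constant plus twice a binomial variable with parameters $\Gamma$ and $1/2$,
  so each of its values has probability $O(\Gamma^{-1/2})$. When
  $\Gamma\geq cq^2/2$, the probability that it lies within $q^{24/25}$ of
  $C^\lf$ is therefore $O(q^{-1/25})$.\qed
\end{proof}

\end{document}
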